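# A short proof that two-dimensional packing is ∃ℝ-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrahamsen, Miltzow and Seiferth proved that packing convex polygons with at most seven corners into a square is ∃ℝ-complete, as are two translational packing problems with hyperbolic arcs. We give a short proof of all three results, including strong hardness. The instance is a slightly perturbed honeycomb. One angle count shows that every packing is close to the intended one, and the cells then act as wedges that multiply a matrix by a vector.

## 1. Introduction

A *packing* places given pieces in a given container with pairwise disjoint interiors. A *curved polygon* is a region bounded by a simple closed curve made of finitely many segments and hyperbolic arcs.

**Theorem** (Abrahamsen, Miltzow, Seiferth [2])**.** *The following problems are ∃ℝ-complete.*

- **(I)** *Packing convex polygons with at most 7 corners into a square by rotations and translations.*
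- **(II)** *Packing curved polygons into a square by translations.*
- **(III)** *Packing convex polygons into a curved polygon by translations.*

*They remain hard when every piece has $O(1)$ sides and all coordinates are rationals with logarithmically many bits.*

**The previous proof.** To our knowledge, the only proof is the 78-page article [2]; see also the compendium [6]. It starts from a classification of continuous constraint satisfaction problems by Miltzow and Schmiermann [5]. It draws a wiring diagram and realizes it with six kinds of gadgets: anchors, swaps, splits, adders, swings and gramophones. The pieces are located one at a time by "fingerprinting". Each such step multiplies the error, so the pieces must be realigned after every gadget. A further reduction makes the container a square.

**What is new.** We prove the same theorem without using any result of [2] or [5]. There are three simplifications.

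1. One array of wedges, which fills the square from the start, performs all linear operations. This replaces the wiring diagram, the four linear gadgets and the reduction to a square.
2. One lemma locates all working pieces at once. It glues neighbours together without knowing where either of them lies, so errors add instead of multiplying.
3. A short direct reduction replaces the classification theorem.

Several ideas come from [2]: combining small slack with distinctive angles, aligning a tight row by a line through it, and obtaining curvature from a pivoting piece or from a corner that follows an arc. The idea of using Taylor expansions at a doubly exponentially small scale comes from [5].

**Results we cite.**

- **(E1)** [1] The problem ETR-INV is ∃ℝ-complete: given equations of the forms $\xi_i=1$, $\xi_i+\xi_j=\xi_k$ and $\xi_i\xi_j=1$, decide whether they have a solution in $[1/2,2]^q$.
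- **(E2)** (A special case of [4, Theorem 1].) Let $P$ be a polynomial in $q\ge2$ variables, of degree at most 4, with integer coefficients of absolute value $O(q)$. If its minimum on $[1/2,2]^q$ is positive, then it is at least $2^{-2^{O(q)}}$.
- **(E3)** [3, Theorem 2] A problem is in ∃ℝ if it has a polynomial-time real RAM verifier with real certificates.

Membership follows from (E3), as in [2]: the certificate lists the motions, and the verifier checks containment and disjointness. The rest of the paper proves hardness. We treat (I) and (II) together and deduce (III) at the end.

## 2. A system of inequalities

Two functions $\psi_+,\psi_-$, analytic near $0$, are *profiles* if
$$\psi_\pm(d)=\pm\lambda_\pm d^2+O(d^4)$$
for positive rationals $\lambda_\pm$. They are 1-Lipschitz near $0$. A *test* is an inequality $B\le\psi(A)$, where $\psi\in\{\psi_+,\psi_-\}$ and $A,B$ are linear forms in variables $x=(x_1,\dots,x_n)$ and a parameter $\varepsilon$.

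**Lemma 1.** *Fix two profiles. There are a constant $\delta>0$ and a polynomial-time algorithm that turns an instance $\Phi$ of ETR-INV into a system of tests such that, for all $0<\varepsilon<\delta$:*

*(a) if $\Phi$ is solvable, the system has a solution with $\|x\|_\infty=O(\varepsilon)$;*

*(b) if the system has a solution with $\|x\|_\infty<\delta$, then $\Phi$ is solvable.*

*All coefficients come from a fixed finite set of rationals of absolute value at most $1/1000$.*

*Proof.* Tests with $A=0$ express linear inequalities, and hence linear equations. For a linear form $a$, let $[a]$ denote a new variable $z$ subject to the two tests
$$-\lambda_-z\le\psi_-(a-z),\qquad \lambda_+z\le\psi_+(a+z).$$
They say that
$$(a-z)^2+O((a-z)^4)\ \le\ z\ \le\ (a+z)^2+O((a+z)^4).$$
For small $a\ge0$ the exact square $z=a^2$ satisfies both, since the outer terms become $a^2\mp2a^3+O(a^4)$. Conversely, let small $a,z$ satisfy both. Then $0\le z\le2(a+z)^2\le4a^2+4z^2$, so $z\le8a^2$, and therefore
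$$[a]=a^2+O(|a|^3).\tag{1}$$

We may assume that $\Phi$ has $q\ge2$ variables and at most $q$ equations. Let $m$ be a large constant multiple of $q$. Put $\eta_0=\varepsilon$, $\eta_{k+1}=[\eta_k]$ for $k<m$, and $\eta=\eta_m$. Represent $\xi_i$ by a variable $v_i$ with $\eta/2\le v_i\le2\eta$. Translate the three kinds of equations into
$$v_i=\eta,\qquad v_i+v_j=v_k,\qquad [v_i+v_j]-[v_i]-[v_j]=2[\eta].$$

For (a), use exact squares and $v_i=\eta\xi_i$.

For (b), equation (1) gives $0<\eta_{k+1}\le2\eta_k^2$, so $0<\eta\le2^{-2^m}$. By (1) again, the point $\xi=v/\eta\in[1/2,2]^q$ satisfies every equation of $\Phi$ up to an error $O(\eta)$. The sum of the squared errors is $O(q\eta^2)$, which is below the bound in (E2). Hence the minimum of this sum over the cube is $0$.

Finally, to make the coefficients small, substitute $\kappa x,\kappa\varepsilon$ for $x,\varepsilon$, where $\kappa>0$ is a small rational constant. ∎

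**Normal form.** Our wedges will only produce coefficients near $\pm2$. Add unused variables and trivial tests ($A=B=0$), at least one of each, until there are $n$ variables and $n$ tests $B_k\le\psi_k(A_k)$, with $n$ large. Put $\Sigma=x_1+\dots+x_n$. Add $2\Sigma$ to every $B_k$, and add a test number $0$ with $A_0=0$, $B_0=-2\Sigma$ and either profile.

Test $0$ and a formerly trivial test force $\Sigma=0$, and an unused variable can always arrange this. So Lemma 1(a) and (b) still hold, with $O(n\varepsilon)$ in (a).

To each test we assign the two forms $B+A$ and $B-A$, numbered as follows:
$$F_0=F_1=-2\Sigma,\qquad F_{2k+1}=B_k+A_k,\quad F_{2k+2}=B_k-A_k\quad(1\le k\le n).$$
Put $F_2=0$; this form belongs to no test. Write $F_j=\beta_j+\sum_i a_{ij}x_i$. Then $\beta_j=O(\varepsilon)$, and
$$a_{ij}=-2\quad(j\le1),\qquad |a_{ij}-2|\le 1/500\quad(j\ge3).$$

**The profiles we use.** For (II), take the hyperbolas $\psi_\pm(d)=\pm(\sqrt{1+d^2}-1)$.

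For (I), the rotating pieces will produce the functions
$$\varphi_+(\theta)=4\sin\theta+6(1-\cos\theta)=4\theta+3\theta^2+O(\theta^3),$$
$$\varphi_-(\theta)=\frac{4\sin\theta-6(1-\cos\theta)}{\cos\theta+\sin\theta}=4\theta-7\theta^2+O(\theta^3).$$
For each of them, use its odd part $d=4\theta+O(\theta^3)$ as a new coordinate near $0$, and let $\psi(d)$ be its even part. Thus
$$\varphi(\theta)=\psi(d)+d,\qquad\varphi(-\theta)=\psi(d)-d.\tag{2}$$
The resulting functions $\psi_\pm$ are even and analytic, so they are profiles, with $\lambda_+=3/16$ and $\lambda_-=7/16$.

## 3. The construction

Choose parameters
$$1/n\gg t\gg\sigma\gg\gamma\gg\varepsilon,$$
where each is the preceding one raised to a sufficiently large constant integer power. All implicit constants are absolute, and $o(1)$ refers to $n\to\infty$. We first tile the square $S=[0,8n+8]^2$ and then trim the tiles into pieces. Coordinates in the plane are written $(X,Y)$.

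### 3.1 The honeycomb

For $0\le r\le2n+1$, let $Z_r$ be the zigzag through the points
$$\bigl(2j,\ 4r+2+(-1)^{r+j}\bigr),\qquad j=0,\dots,4n+4.$$
The zigzags cut $S$ into rows $0,\dots,2n+2$, numbered upwards. Cut the even rows at $X=2,6,10,\dots$ and the odd rows at $X=4,8,12,\dots$. Away from the boundary, each cell is a translate of the hexagon with corners $(0,\pm3)$ and $(\pm2,\pm1)$. The centres in row $r$ have height $4r$.

```
+-+---+---+---+---+---+-+
| |   |   |   |   |   | |   roof
|/ \ / \ / \ / \ / \ / \|
| 0 | . | . | 1 | . | 2 |   testers 0, 1, 2 and fillers
|\ / \ / \ / \ / \ / \ /|
| |   |   |   |   |   | |   pistons
|/ \ / \ / \ / \ / \ / \|
| < | < | > | > | > | > |   wedges for x2
|\ / \ / \ / \ / \ / \ /|
| |   |   |   |   |   | |   pistons
|/ \ / \ / \ / \ / \ / \|
| < | < | > | > | > | > |   wedges for x1
|\ / \ / \ / \ / \ / \ /|
| |   |   |   |   |   | |   pistons
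+-+---+---+---+---+---+-+
0   1   2   3   4   5   6   columns
```
*The layout for $n=2$. Each wedge points to the column it drives.*

The cells have the following roles.

- The cells of even rows are *pistons*. Those meeting the line $X=4j$ form *column* $j$. The top row of pistons is the *roof*.
- For $1\le i\le n$, the cells of row $2i-1$ are *wedges*, named from left to right $W_{i0},W_{i1},W_{i3},\dots,W_{i,2n+2}$. The wedge $W_{ij}$ drives column $j$, which is on its left if $j\le1$ and on its right if $j\ge3$. The two edges it shares with that column are *active*.
- In row $2n+1$, if $F_j$ and $F_{j+1}$ are the forms of a test, the cell between columns $j$ and $j+1$ is its *tester*. The other cells of this row are *fillers*.

In the intended packing, row $2i-1$ slides right by $x_i$. This lifts the piston in row $2n$ and column $j$ by $F_j(x)$. Each tester then fits exactly when its test holds.

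### 3.2 The tiles

We adjust the cells in four steps.

1. Raise the top corner of $W_{ij}$ by $2(|a_{ij}|-2)$. The absolute slopes of its active edges now add up to $|a_{ij}|$.

2. Lower the low vertices of $Z_{2n+1}$ by $1$. Call the top corner of a tester its *pivot*. In *local coordinates*, with the pivot as origin, the tester has corners
$$(0,0),\quad(\pm2,-3),\quad(\pm2,-4),\quad(0,-6).$$

3. Partition the zigzag vertices into groups. Two vertices with equal $X$ on the two zigzags bounding a row of wedges form a group. The pivot and the three lowest corners of a tester form a group. Every other vertex is a group by itself. Number the groups $1,\dots,G$ and raise group $g$ by $(2Gg^2+g)t=o(1)$.

   This preserves the slope sums of step 1. It also preserves the local coordinates of step 2, except for the heights of the *shoulders* $(\pm2,-3)$.

4. In case (I), cut the triangle with corners $(\pm1,-5),(0,-6)$ off every tester with profile $\psi_+$. The tester becomes a heptagon, and the triangle is a filler.

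The resulting *tiles* are convex and tile $S$. Up to translation, each is an $o(1)$-perturbation of one of finitely many polygons, none of which has a straight angle.

Each nonvertical edge $e$ has a slope $s_e=b_e+w_et$, which we regard as a polynomial in $t$. Here $b_e$ comes from a fixed finite set of rationals, and $2w_e$ is an integer of absolute value $n^{O(1)}$.

Call $e$ *marked* if $w_e\ne0$. The marked edges are all zigzag edges except those under testers, and each is a full edge of two tiles. **Sharing a marked edge connects all tiles other than the triangles.** Indeed, each zigzag other than $Z_{2n}$ connects all such tiles in its two rows, and $Z_{2n}$ has marked edges under the hexagonal fillers.

The purpose of step 3 is the following property:
$$\text{if $e$ is marked and $f\neq e$, then } s_f\ne\pm s_e\text{ as polynomials.}\tag{3}$$
To prove it, let $e$ join the groups $g>g'$. Then $2|w_e|=(g-g')(2G(g+g')+1)$. This number determines $g-g'$ by reduction modulo $2G$, and then determines $g+g'$. So $|w_f|=|w_e|$ implies that $f$ joins the same two groups. This happens only for the two slanted edges on one side of a wedge, and these have $w_f=w_e\ne0$ and $b_f\ne b_e$.

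### 3.3 The pieces

To *shave* an edge is to move its line inward by $\gamma$. Each tile gives one piece.

- **Fillers.** Shave all edges.
- **Wedges.** Shave the edges that are neither active nor shared with another wedge.
- **Lowest pistons.** In column $j$, move the bottom edge down by the signed amount $\beta_j$.
- **Testers.** Move the shoulders horizontally inward by $\gamma$. Replace the corners $(\pm2,-4)$ by $(\pm(2-\gamma),-4)$ in a heptagon, and by $(\pm(2-\gamma),-4-\gamma)$ in a hexagon. Thus a heptagon touches the two pistons below it only with its corners $(\pm1,-5)$, while a hexagon keeps the lines of its lower edges.
- **Tips, in case (I).** Consider each of the two pistons below a tester with profile $\psi_-$. Lower by $\gamma$ both ends of the edge it shares with the tester, and keep the midpoint $(\pm1,-5)$ as a new corner, its *tip*.
- **Arcs, in case (II).** Above a tester with profile $\psi$, consider the two edges of the roof that lead from the pivot to the shoulders of the tile. Replace them by the arc $Y=\psi(X)$, $|X|\le\rho$, and the segments joining its ends to those shoulders. Here $\rho=2\gamma/(1-\gamma^2)$, so that $|\psi(\rho)|=2\gamma^2/(1-\gamma^2)$ is rational.

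We call the position in which a piece was constructed its *home*. There are $O(n^2)$ pieces, each differing from its tile only within distance $O(\gamma)$ of the tile's boundary. Apart from the adjustment at the floor, each piece lies in its tile.

In case (I), no piston gets two tips, so all pieces are convex with at most 7 corners. In case (II), all pieces outside the roof are convex polygons. All coordinates are rationals with $O(\log n)$ bits, and the construction takes polynomial time.

## 4. Every packing is close to home

**Lemma 2.** *In every packing of the pieces into $S$, after a rotational symmetry of $S$ is applied, each point of each piece other than the triangles is within $O(n^3\sigma)$ of its home position. For a packing by translations, no symmetry is needed.*

*Proof.* Move each tile $T$ by the motion $g_T$ of its piece. The pieces leave an area $O(n^2\gamma)$ uncovered. Hence, for every disc $D$,
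$$\sum_T\operatorname{area}(g_TT\cap D)=\operatorname{area}(S\cap D)+O(n^2\gamma).\tag{4}$$

Orient all tiles counterclockwise. Let $e$ be a marked edge, running from $u$ to $v$ in the tile $T$ and from $v$ to $u$ in the tile $T'$. Put $p=g_T(v)$. The first two steps show that $g_{T'}(v)$ is within $O(\sigma)$ of $p$.

*Step 1: the angles near $p$ add up to almost a multiple of $\pi/2$.* The pieces are interior-disjoint, with area $\Omega(1)$ and diameter $O(1)$. So only $O(1)$ moved tiles meet the unit disc around $p$. Their edges and the sides of $S$ span at most $k$ lines, where $k$ is an absolute constant.

One of the intervals $(\sigma^{j+1},\sigma^j]$, $1\le j\le k+1$, contains none of the distances from $p$ to these lines. Let $D$ be the disc of radius $R=\sigma^j$ around $p$. Then each of the lines either misses $D$ or passes within $\sigma R$ of $p$.

Since $R=o(1)$, a moved tile that meets $D$ has at most two edge lines meeting $D$, and it has two only if they form a corner. Let $\mathcal C$ be the set of these corners. It has $O(1)$ members, at most one per tile, all within $O(\sigma)$ of $p$. It includes the corner of $T$ at $v$.

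Translate each line that meets $D$ so that it passes through $p$. This changes both sides of (4) by $O(\sigma R^2)$ and turns each intersection with $D$ into a sector. For a tile, the angle of the sector is $0$, $\pi$, $2\pi$, or the angle of its corner in $\mathcal C$. For $S$, it is a multiple of $\pi/2$. Dividing (4) by $R^2/2$, we see that the angles in $\mathcal C$ add up to a multiple of $\pi/2$, with error
$$O(\sigma+n^2\gamma/R^2)=O(\sigma),$$
because $\gamma\ll\sigma$.

*Step 2: the direction of $e$ must cancel.* For a nonvertical edge $f$, put $z_f=1+\mathrm i s_f$ and $\bar z_f=1-\mathrm i s_f$. For a vertical edge, put $z_f=\bar z_f=1$. Modulo $\pi/2$, the angle of a corner with incoming edge $f$ and outgoing edge $f'$ is $\arg(z_f\bar z_{f'})$. Let $Q$ be the product of the terms $z_f\bar z_{f'}$ over all corners in $\mathcal C$. Since $|Q|=O(1)$, Step 1 gives $\operatorname{Im}Q^2=O(\sigma)$.

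Now $\operatorname{Im}Q^2$ is a polynomial in $t$ of bounded degree. Its coefficients are rationals with bounded denominators and absolute value $n^{O(1)}$. If it were a nonzero polynomial, its lowest term would dominate, because $t\ll1/n$. Its absolute value would then be at least $t^{O(1)}$, contradicting $\sigma\ll t$.

So the polynomial $Q^2$ has real coefficients, and the conjugate of any root of $Q$ is a root of $Q$. For $w\ne0$, the polynomial $1+\mathrm i(b+wt)$ is determined by its root $(\mathrm i-b)/w$. Since $z_e$ is one of the factors of $Q$, another factor must equal $\bar z_e$.

By (3), that factor comes from a corner whose outgoing edge is $e$. This is either the corner of $T$ at $u$ or the corner of $T'$ at $v$. As $\mathcal C$ contains only one corner of $T$, it is the latter. Thus $|g_T(v)-g_{T'}(v)|=O(\sigma)$.

*Step 3: adding the errors.* Exchanging $T$ and $T'$ gives the same estimate at $u$. Since $|u-v|\ge2$, the motions $g_T$ and $g_{T'}$ differ by $O(n\sigma)$ on all of $S$. By connectivity, the motions of all tiles other than the triangles differ on $S$ from one motion $g$ by at most $\Delta=O(n^3\sigma)$.

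In particular, $g$ maps the four corners of $S$ to within $O(\Delta)$ of $S$. After a symmetry of $S$ is applied, $g$ rotates by an angle $\theta$ with $|\theta|\le\pi/4$. If $L$ is the side of $S$, then $gS$ has horizontal width
$$L(\cos\theta+|\sin\theta|)\ge L(1+|\theta|/2).$$
Hence $L|\theta|=O(\Delta)$. So on $S$, the motion $g$ is within $O(\Delta)$ of a translation, and this translation must have length $O(\Delta)$. ∎

## 5. A packing yields a solution

Take a packing as in Lemma 2. The fillers play no further role.

### 5.1 Pistons move only vertically

For an even row $r$, take the horizontal line at height $4r+\frac12$, or $4r-\frac12$ for the roof. It crosses both formerly vertical sides of every piston in the row. A piston of width $w$ that is rotated by $\theta$ therefore covers a length $w/\cos\theta$ of the line.

The widths add up to the side of $S$, so no piston is rotated. The pistons then fill the line in their original order, so none is shifted horizontally.

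Let $y_{ij}$ be the *lift*, or upward shift, of the piston in row $2i$ and column $j$. The floor forces $y_{0j}\ge\beta_j$. The ceiling forces all lifts in the roof to be at most $0$.

### 5.2 Wedges compute the forms

First suppose that $W_{ij}$ is only translated, by $(h,v)$, and that $j\ge3$. Let its upper and lower active edges have slopes $-\alpha$ and $\alpha'$, so that $\alpha+\alpha'=a_{ij}$. The wedge stays on its own side of the two opposing piston edge lines exactly when
$$y_{ij}\ge v+\alpha h\qquad\text{and}\qquad v-\alpha'h\ge y_{i-1,j}.$$
A suitable $v$ exists if and only if
$$y_{ij}-y_{i-1,j}\ge a_{ij}h.\tag{5}$$
By mirror symmetry, the same criterion holds for $j\le1$, where $a_{ij}=-2$.

Now allow rotations. Let $o_{ij}$ be the point where the horizontal line $Y=4(2i-1)$ meets the moved vertical axis of the tile $W_{ij}$. Let $h_{ij}=O(n^3\sigma)$ be its horizontal offset from the original centre of that cell.

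A wedge rotated by $\theta$ covers a length $2/\cos\theta\ge2$ of this line from $o_{ij}$ towards each neighbouring wedge. Hence
$$h_{i0}\le h_{i1}\le h_{i3}\le\dots\le h_{i,2n+2}.\tag{6}$$

We claim that (5) holds with $h=h_{ij}$. In the original hexagon, the perpendiculars from the centre meet the slanted edges at $(\pm\frac32,\pm\frac32)$, well away from their ends. So the perpendicular from $o_{ij}$ to the line of an opposing piston edge ends on that edge, and it meets the wedge's active edge no later. Thus $o_{ij}$ is at least as far from the piston's edge line as from the wedge's own edge line.

Consequently, if we undo the rotation of the wedge about $o_{ij}$, it lies on its own side of both piston lines. It is then a translate with horizontal shift $h_{ij}$, which proves the claim.

Define $x_i=h_{i3}$. By (6) and the signs of the $a_{ij}$, we have $a_{ij}h_{ij}\ge a_{ij}x_i$ for every $j\ne2$. Summing (5) over $i$ gives
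$$y_{nj}\ge F_j(x)\qquad(j\ne2).\tag{7}$$

### 5.3 Testers enforce the tests

Consider the tester of a test $B\le\psi(A)$, in local coordinates. It is rotated by $\theta$ about the origin and then translated by $\tau=(\tau_1,\tau_2)$, where $\theta$ and $\tau$ are $o(1)$. Let $y$ and $y'$ be the lifts of the left and right pistons below it. At home, the left contact lies on the line $X+Y=-6$. It imposes the following condition.

- **Case (I), profile $\psi_+$.** The corner $(-1,-5)$ moves to $\tau+(5\sin\theta-\cos\theta,\ -\sin\theta-5\cos\theta)$. It must lie on or above the piston's line $X+Y=y-6$. This says exactly that
$$y\le\varphi_+(\theta)+\tau_1+\tau_2.\tag{8}$$

- **Case (I), profile $\psi_-$.** Put $\nu=(\cos\theta-\sin\theta,\ \cos\theta+\sin\theta)$. The piston's tip $(-1,y-5)$ must lie on or below the tester's line $\{P:\nu\cdot(P-\tau)=-6\}$. This says exactly that
$$y\le\varphi_-(\theta)+(\nu_1/\nu_2)\tau_1+\tau_2.\tag{9}$$

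- **Case (II).** Here $\theta=0$, and the two parallel edges give
$$y\le\tau_1+\tau_2.\tag{10}$$

The right contact gives the same conditions with $(y',-\theta,-\tau_1)$ in place of $(y,\theta,\tau_1)$.

The two roof pieces above the tester meet along $X=0$ and can only have moved down. They therefore still cover all points near the origin that lie above the home position of the roof's lower boundary. So the pivot $\tau$ lies on or below that boundary.

In case (I), this boundary has slopes $\pm\frac32+o(1)$, so $\tau_2\le-\frac43|\tau_1|$. Since $\nu_1/\nu_2=1+o(1)$, the total contribution of $\tau$ to each of (8), (9) and their mirror images is at most $0$. Thus $y\le\varphi(\theta)$ and $y'\le\varphi(-\theta)$.

In case (II), the boundary lies on or below the graph of $\psi$, so $\tau_2\le\psi(\tau_1)$.

Using (2) in case (I), and taking $d=\tau_1$ in case (II), we obtain a number $d=o(1)$ with
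$$y\le\psi(d)+d,\qquad y'\le\psi(d)-d.\tag{11}$$
By (7), we have $y\ge B+A$ and $y'\ge B-A$ at the point $x$. Also $A=o(1)$, and $\psi$ is 1-Lipschitz near $0$. Therefore
$$B\le\psi(d)-|A-d|\le\psi(A).$$
So $x$ satisfies every test. Since $\|x\|_\infty=o(1)$, Lemma 1(b) shows that $\Phi$ is solvable.

## 6. A solution yields a packing

Let $\Phi$ be solvable, and let $x$ satisfy the tests with $\|x\|_\infty=O(n\varepsilon)$. Leave the roof and the fillers at home, and move the other pieces as follows.

- Lift the piston in row $2i$ and column $j$ by $y_{ij}=\beta_j+\sum_{l\le i}a_{lj}x_l$, for $0\le i\le n$.
- Translate $W_{ij}$ horizontally by $x_i$. Criterion (5) holds with equality, so there is a vertical shift that keeps the wedge between the two piston lines. Use that shift.
- For a test $B\le\psi(A)$, put $d=A(x)$. The lifts $y=B+A$ and $y'=B-A$ then satisfy (11). In case (I), rotate the tester about its pivot by the angle $\theta$ that corresponds to $d$ in (2). In case (II), translate it by $(d,\psi(d))$.

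Every point moves by $O(n^2\varepsilon)=o(\gamma)$, so every gap of width $\Omega(\gamma)$ stays open.

All pieces lie in $S$. The pistons move vertically, the lowest ones stand on the floor, and the pieces of odd rows had gaps to the side walls.

It remains to check disjointness. Two cells either share an edge or are at distance $\Omega(1)$, and shaved edges leave gaps. Neighbouring pistons are still separated by a vertical line, and so are neighbouring wedges. The active contacts were handled above. This leaves the contacts of a tester with the pistons below it and with the roof.

*The pistons below.* By (11), the relevant condition among (8)–(10) holds, as does its mirror image. In case (II), this gives a separating line directly. In case (I), it puts the contact corner of one convex piece on the correct side of the other piece's edge line. All other corners of the first piece had a gap $\Omega(\gamma)$ to that line. So the line separates the two pieces.

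*The roof.* In case (I), the pivot stays on the lines of both roof edges, and all other corners of the tester had gaps $\Omega(\gamma)$ to these lines. In case (II), the tester had a gap $\Omega(\gamma)$ to the part of the roof with $|X|\ge\rho$. For $|X|\le\rho$, every point of the moved tester satisfies
$$Y\le\psi(d)-|X-d|\le\psi(X),$$
so it lies on or below the arc.

We have constructed a packing. Together with Section 5, this proves that (I) and (II) are ∃ℝ-hard.

**Problem (III).** Take the instance for (II). Delete the roof pieces from the list, and cut their home positions out of $S$. The new container is a curved polygon, and the remaining pieces are convex polygons.

Any packing of the new instance extends to a packing of the old one by putting the roof back, so it implies that $\Phi$ is solvable. Conversely, if $\Phi$ is solvable, the packing above leaves the roof at home, so it gives a packing of the new instance. This completes the proof of the theorem. ∎
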